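\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{introdefn}{Definition}
\newtheorem*{hyp}{Hypothesis H}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ee}{\mathsf e}
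\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}

\title{\sffamily Typical Distance and Diameter of Random Cayley Graphs\\ of All Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite Abelian group of rank $d(G)$. Form its Cayley graph, directed or undirected, from $k$ uniformly random generators, where $1\ll\log k\ll\log|G|$.

We prove that, conditional on connectivity, almost every vertex is at distance $(1+o(1))\fD$ from the identity. Here $\fD$ is the value of an explicit convex programme, with one entropy constraint for each quotient $G/qG$. Nothing is assumed about the group, and every $k\ge d(G)$ is allowed. If $k-d(G)\gg1$, then the diameter is $(1+o(1))\fD$ as well. This proves the conjectures of Hermon and Olesker-Taylor~\cite{HO} on typical distance and diameter, and removes all the structural hypotheses from their main theorem. To leading order, $\fD$ is determined by $k$ and $|G|$ whenever $|G|^{1/d(G)}\gg|G|^{1/k}$, and this condition is sharp for $k\lesssim\log|G|$.

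We also prove that the Cheeger constant has order $|G|^{-1/k}$ when $k-d(G)\asymp k$. This is the order conjectured in~\cite{HO}.
\end{abstract}

\begin{quote}\small
\emph{Keywords:} random Cayley graphs, typical distance, diameter, entropy, Cheeger constant

\emph{MSC 2020 subject classifications:} 05C12, 05C25, 05C80; 60B15, 94A17
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Results}

\subsection{Brief Overview of Results and Notation}

\subsubsection{Brief Overview of Results}

A ball in an Abelian Cayley graph with $k$ generators is the image of a ball in $\Z^k$. Most distances are therefore at least the radius at which the lattice ball has about $|G|$ points. Hermon and Olesker-Taylor~\cite{HO} showed that random generators attain this volume bound, under conditions on the rank and the cyclic factors of $G$. For general $G$ the volume bound is not attained. We find the quantity which replaces it.

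\begin{itemize}
\item \emph{Typical Distance.} We determine its leading order for every Abelian group, down to the smallest $k$ for which the graph can be connected.
\item \emph{Diameter.} It is asymptotic to the typical distance once $k-d(G)$ diverges, however slowly. In particular, we cover $1\ll k\ll\log|G|$.
\item \emph{Universality.} We give the sharp condition on the rank under which the volume bound is attained.
\item \emph{Isoperimetry.} We find the order of the Cheeger constant when $k-d(G)\asymp k$.
\end{itemize}

\subsubsection{Notation and Terminology}

Throughout, $G$ is a non-trivial finite Abelian group, written additively. Its \emph{rank} $d(G)$ is the least number of elements which generate it. We abbreviate
\[
n:=|G|,\qquad d:=d(G),\qquad L:=n^{1/k},\qquad \nu(A):=|A|/n\quad\text{for }A\subseteq G.
\]
Norms of functions on $G$ are taken with respect to $\nu$.

Given $Z=(Z_1,\dots,Z_k)\in G^k$, the directed Cayley graph $G_k^+$ has an edge from $x$ to $x+Z_i$ for each $x$ and $i$. Forgetting the orientations gives $G_k^-$. Put $\A^+:=\{0,1,2,\dots\}$ and $\A^-:=\Z$. The ball of radius $R$ about $0$ is then
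\[
\cB^\pm(R)=\{w\cdot Z : w\in(\A^\pm)^k,\ \|w\|_1\le R\},\qquad\text{where } w\cdot Z:=\textstyle\sum_i w_iZ_i .
\]
A statement without a sign is asserted for both signs.

Under $\PP$, the $Z_i$ are independent and uniform on $G$. For $k\ge d$, let $\PP^*$ be $\PP$ conditioned on $Z$ generating $G$, that is, on $G_k$ being connected. There are at most $p^d$ subgroups of prime index $p$, so $Z$ fails to generate with probability at most $\sum_p p^{d-k}$. Hence $\PP$ and $\PP^*$ are at total variation distance $o(1)$ when $k-d\to\infty$.

All limits are along sequences of pairs $(G,k)$, and \emph{whp} means with probability tending to $1$. We write $a\ll b$, $a\lesssim b$ and $a\sim b$ when $a/b$ tends to $0$, is bounded and tends to $1$, respectively; $a\asymp b$ means $a\lesssim b\lesssim a$. Logarithms are natural, and $H$ is Shannon entropy.

\subsection{Statements of Main Results}

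\subsubsection{Typical Distance}

As in~\cite{HO}, the \emph{$\beta$-typical distance} is $\cD(\beta):=\min\{R\ge0:\nu(\cB(R))\ge\beta\}$. Our candidate for its value is the following.

\begin{introdefn}
Let $k\ge d(G)$. An $\A^\pm$-valued random variable $X$ is \emph{admissible} if
\[
H(X\bmod q)\ \ge\ \tfrac1k\log|G/qG|\qquad\text{for all }q\in\N.
\]
The \emph{entropic radius} is $\fD^\pm=\fD^\pm(G,k):=k\min\{\E|X| : X\text{ is admissible}\}$.
\end{introdefn}

The constraint at $q$ follows from the one at $\gcd(q,n)$, and the uniform law on $\{0,\dots,n-1\}$ is admissible. So this is a feasible, finite-dimensional convex programme for the law of $X\bmod n$, and the minimum is attained.

\begin{introthm}\label{A}
Let $G$ be an Abelian group, and let $k\ge d(G)$ satisfy $1\ll\log k\ll\log|G|$. Then, for every $\beta\in(0,1)$,
\[
\cD^\pm(\beta)/\fD^\pm\to1\quad\text{in $\PP^*$-probability.}
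\]
If $k-d(G)\gg1$, then the same holds under $\PP$. The bound $\cD(\beta)\ge(1-o(1))\fD$ is valid for every generating $k$-tuple.
\end{introthm}

\begin{rmk}
The first part of \cite[Conjecture~1]{HO} asks for concentration at some value depending only on $k$ and $G$ when $k-d(G)\gg1$. Theorem~\ref{A} proves this, identifies the value and also treats bounded $k-d(G)$.
\end{rmk}

\subsubsection{Diameter}

It is conjectured in \cite[\S8]{HO} that the diameter concentrates when $k\lesssim\log|G|$ and $k-d(G)\gg1$. The question of when it matches the typical distance is left open there. In this range, it always does.

\begin{introthm}\label{B}
Let $G$ be an Abelian group. If $k-d(G)\gg1$ and $\log k\ll\log|G|$, then
\[
\diam G_k^\pm/\fD^\pm\to1\quad\text{in $\PP$-probability.}
\]
\end{introthm}

\begin{rmk}
The condition $k-d(G)\gg1$ cannot be dropped here, even under $\PP^*$. Take $G=\Z_2^d$ and $k=d+m$ with $m$ fixed. A fair bit is admissible, so $\fD\le k/2$. The kernel of $w\mapsto w\cdot Z$ is a uniform $m$-dimensional subspace of $\Z_2^k$, and whp it vanishes on $(2^{-m}+o(1))k$ coordinates. Let $w$ equal $1$ on these coordinates and be uniformly random elsewhere. Whp its Hamming distance from each of the $2^m$ kernel vectors is $(\frac12+2^{-m-1}+o(1))k$, so the diameter is at least this.
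\end{rmk}

\subsubsection{Universality}

The volume bound corresponds to imposing one entropy constraint only. Define
\[
\fM^\pm:=k\min\{\E|X| : X\text{ is $\A^\pm$-valued and }H(X)\ge\tfrac1k\log|G|\}.
\]
This is a function of $k$ and $|G|$, and taking $q=n$ shows that $\fM\le\fD$. By the standard entropy estimate for lattice balls, $\fM$ is asymptotic to the radius at which the ball in $(\A^\pm)^k$ has $|G|$ points, which is the radius used in~\cite{HO}. In particular,\footnote{In the arXiv version of~\cite{HO}, the constants $e$ and $2e$ are attached to the opposite signs. All theorem numbers which we quote from~\cite{HO} refer to that version.}
\begin{equation}\label{eq:M}
\fM^\pm\sim k|G|^{1/k}/c_\pm\quad\text{when }1\ll k\ll\log|G|,\qquad\text{where }c_+:=e\text{ and }c_-:=2e .
\end{equation}

\begin{introthm}\label{C}
Let $G$ be an Abelian group, and let $k\ge d(G)$ satisfy $1\ll k\lesssim\log|G|$.
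\begin{itemize}
\item If $|G|^{1/d(G)}\gg|G|^{1/k}$, then $\fD\sim\fM$.
\item If $|G|^{1/d(G)}\lesssim|G|^{1/k}$ and $G=\Z_b^d$ for some $b$, then $\liminf\fD/\fM>1$.
\end{itemize}
\end{introthm}

\begin{rmk}
For $k\ll\log|G|$, the first condition is equivalent to $k-d(G)\gg k^2/\log|G|$. This is weaker than $k-d(G)\asymp k$, so the second part of \cite[Conjecture~1]{HO} follows. For $k\asymp\log|G|$, the condition is just $d(G)\ll\log|G|$. As a special case of Theorems~\ref{B} and~\ref{C}, an undirected random circulant graph on $n$ vertices has diameter $(1+o(1))kn^{1/k}/(2e)$ whp, for all $1\ll k\ll\log n$.
\end{rmk}

\subsubsection{Isoperimetry}

Let $\gamma$ be the spectral gap of simple random walk on $G_k^-$. The \emph{Cheeger constant} of $G_k$ is
\[
\Phi_*:=\min_{0<|A|\le n/2}\ \frac1{k|A|}\sum_{i=1}^k|A\setminus(A+Z_i)|.
\]

\begin{introthm}\label{D}
For every $\eta\in(0,1)$ there is $c_\eta>0$ with the following property. If $G$ is Abelian, $k\gg1$ and $k-d(G)\ge\eta k$, then whp
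\[
c_\eta|G|^{-1/k}\ \le\ \Phi_*\ \le\ \sqrt{2\gamma}\ \le\ 2\pi|G|^{-1/k}.
\]
\end{introthm}

\begin{rmk}
The new inequality is the first. It is the bound in \cite[Conjecture~2]{HO}. That conjecture is stated for all finite groups, and we do not treat non-Abelian ones. A condition on the rank is needed. Indeed, in $\Z_2^d$ any $d-1$ generators lie in a subgroup of index $2$, so $\Phi_*\le(k-d+1)/k$, whereas $|G|^{-1/k}\ge\frac12$ for $k\ge d$.
\end{rmk}

\subsection{Historic Overview}

\subsubsection{Motivation: Universality and Cutoff}

Aldous and Diaconis~\cite{AD} conjectured that random walks on random Cayley graphs with $k\gg\log|G|$ exhibit cutoff, at a time determined by $k$ and $|G|$. Hermon and Olesker-Taylor~\cite{HOcut} proved cutoff for all Abelian groups when $k-d(G)\gg1$, at a time described by the entropy of an auxiliary walk. More recently, Zhu~\cite{Zhu} proved cutoff for all finite groups when $k$ exceeds a large multiple of $\log|G|$. Blachar, Hermon and Salez~\cite{BHS} characterised it for Abelian Cayley graphs of at most logarithmic degree.

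In the mixing problem, the law of the number of uses of each generator is dictated by the walk. For distances this law may be chosen freely, and so an optimisation appears.

\subsubsection{Typical Distance and Diameter}

For fixed $k$ there is in general no concentration. Amir and Gurel-Gurevich~\cite{AG} found the order of the diameter for cyclic groups of prime order. Limit laws were obtained by Marklof and Str\"ombergsson~\cite{MS}, by Shapira and Zuck~\cite{SZ} and, for nilpotent groups, by El-Baz and Pagano~\cite{EP}. At the other extreme, \cite{CMS,Zhi} study the densities at which a random Cayley graph attains a prescribed small diameter.

The closest work to ours is~\cite{HO}. It settles both typical distance and diameter for $k\gg\log|G|$. For $1\ll k\lesssim\log|G|$ it gives the following results, which to our knowledge were the best available.
\begin{itemize}
\item For $k\ll\log|G|$, the typical distance is asymptotic to $\fM$ under a hypothesis which forces both $k-d\gg1$ and $|G|^{1/d}\ge(\log k)^2|G|^{1/k}$ \cite[Theorem~2.2]{HO}. This determines the diameter up to a factor $2$. It is remarked there that the factor can be removed if $\log|G|/k$ diverges slowly enough.
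\item For $k\asymp\log|G|$, both quantities are asymptotic to $\fM$ if $d\le\frac14\log|G|/\log\log|G|$ and $G$ is a sum of cyclic groups whose orders all diverge \cite[Theorems~3.2 and~6.1]{HO}.
\end{itemize}
We take two ideas from~\cite{HO}. One is to bound the size of a ball through the collision probability of a random word conditioned to be typical. The other is to hold back some generators in order to reach the last vertices.

\subsubsection{Codes and Lattice Coverings}

The diameter of $G_k$ is a covering radius of the kernel of $w\mapsto w\cdot Z$. For random linear codes over a fixed field, with the Hamming metric, the covering radius goes back to Blinovskii~\cite{Bl}. Families of entropy constraints indexed by subgroups occur in the theory of group codes over a fixed alphabet; see Sahebi and Pradhan~\cite{SP}. In our setting the exponent of $G$ may be arbitrarily large in terms of $k$, and the redundancy $k-d$ may be $o(k)$.

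Two classical ideas of Rogers have discrete counterparts in \S\ref{sec:diam}. These are sorting tuples of lattice points by their rational linear relations~\cite{R55}, and slightly enlarging an almost-covering to obtain a covering~\cite{R59}.

\subsubsection{Spectral Gap and Isoperimetry}

Alon and Roichman~\cite{AR} proved expansion for $k\ge C\log|G|$. For smaller $k$, the bound $\gamma\lesssim|G|^{-2/k}$ appears in Hough~\cite{Ho} and in \cite[Theorem~7.1]{HO}. The latter also gives the matching lower bound when $k\ge(2+\delta)d$, and when $k\ge(1+\delta)d$ for a set of group orders of density close to $1$. For $k\gg1$, Theorem~\ref{D} removes this restriction on the order.

Combining these gap estimates with the Buser inequality of Klartag, Kozma, Ralli and Tetali~\cite{KKRT} gives $\Phi_*\gtrsim|G|^{-1/k}/\sqrt k$. We gain the factor $\sqrt k$ by comparison with a walk which jumps by multiples of the generators. Uniformly weighted multiples have been used for sparsest cut by d'Orsi et al.~\cite{dO} and by Stamoulis~\cite{St}. Our weights follow a power law.

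\subsection{Additional Remarks}

\subsubsection{The Maximum Entropy Law}\label{sec:maxent}

Let $X_*$ have mass function proportional to $e^{-\sigma|x|}$ on $\A$, where $\sigma>0$ is chosen so that $H(X_*)=\log L$. For any $\A$-valued $X$ with finite mean, the relative entropy is
\begin{equation}\label{eq:KL}
D(X\,\|\,X_*)=\log L-H(X)+\sigma(\E|X|-\E|X_*|).
\end{equation}
It is non-negative, so $\fM=k\E|X_*|$. Summing geometric series gives the following facts.
\begin{itemize}
\item If $L\to\infty$, then $\E|X_*|\sim1/\sigma\sim L/c_\pm$. This is~\eqref{eq:M}.
\item If $\liminf L>1$, then $\E|X_*|\asymp1/\sigma\asymp L$ and $\max_x\PP(X_*=x)\lesssim1/L$.
\item If $L\to1$, then $\log L\sim\E|X_*|\log(1/\E|X_*|)$, and so $\fM\sim\log n/\log(k/\log n)$.
\end{itemize}

\subsubsection{Reduction to $k\lesssim\log|G|$}

Suppose that $k\gg\log n$ and $\log k\ll\log n$. Then $k-d\gg1$, as $d\le\log_2n$. By \cite[Theorems~4.2 and~6.1]{HO}, both $\cD(\beta)$ and the diameter are whp asymptotic to $\log n/\log(k/\log n)$, and the lower bounds hold for all generators. Lemma~\ref{lem:lower} below gives $\fM\le\fD\le\diam G_k$, so Theorems~\ref{A} and~\ref{B} hold in this range. By passing to subsequences, it is enough to prove them under the following hypothesis.

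\begin{hyp}
We have $k\ge d(G)$, $k\to\infty$ and $\liminf L>1$.
\end{hyp}

\section{A Long-Range Spectral Gap}\label{sec:gap}

This section provides the spectral estimate used in all four theorems. We assume only that $k\ge d$ and $k\to\infty$. The estimate is stated in \S\ref{sec:gap:res}. Its arithmetic and Fourier inputs are in \S\ref{sec:gap:quot} and \S\ref{sec:gap:char}, and it is proved in \S\ref{sec:gap:proof}.

\subsection{Precise Statement and Remarks}\label{sec:gap:res}

A \emph{character} is a homomorphism $\chi:G\to\R/\Z$, and we write $\chi(Z):=(\chi(Z_i))_{i\le k}$. Put $\ee(\theta):=e^{2\pi\mathrm i\theta}$, and let $\|\theta\|$ be the distance from $\theta$ to $\Z$. For integers $1\le t\le L$, let $r_t:=L^{1/2}t^{-3/2}$. Then
\begin{equation}\label{eq:rt}
\textstyle\sum_t t\,r_t\le2L .
\end{equation}
Define
\[
\psi(\theta):=\sum_{1\le t\le L}r_t(1-\cos2\pi t\theta)
\qquad\text{and}\qquad
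\Psi(\theta_1,\dots,\theta_k):=\sum_{i=1}^k\psi(\theta_i).
\]
Thus $\Psi(\chi(Z))$ is the rate at which $\chi$ decays under the walk which jumps by $tZ_i$ at rate $r_t$.

\begin{defn}
The \emph{deficiency} of $q\in\N$ is $\Delta(q):=k\log q-\log|G/qG|$. For $\kappa\in(0,1)$, call $q$ \emph{$\kappa$-good} if $q>2L$ or $\Delta(q)\ge\kappa k(q/L)^{1/3}$.
\end{defn}

\begin{thm}\label{thm:gap}
For every $\kappa\in(0,1)$ there is $c=c(\kappa)\in(0,\frac12)$ such that, $\PP^*$-whp, every character $\chi$ of $\kappa$-good order satisfies $\Psi(\chi(Z))\ge ck$.
\end{thm}

Some orders must be excluded, as $G=\Z_2^k$ shows. By Lemma~\ref{lem:a} below, all the excluded characters factor through a single quotient $G/aG$ with $a\le2L$.

\subsection{Estimates on Sizes of Quotients}\label{sec:gap:quot}

Write $G=\bigoplus_{j=1}^k\Z_{m_j}$, with $k-d$ of the $m_j$ equal to $1$. Then $\Delta(q)=\sum_j\log(q/\gcd(q,m_j))$, and $q/\gcd(q,m_j)$ is the additive order of $m_j$ modulo $q$. Using also $|G/qG|\le n$, we obtain
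\begin{equation}\label{eq:Delta}
\Delta(q)\ge(k-d)\log q,\qquad \Delta(q)\ge k\log(q/L),\qquad \Delta(\lcm(q,q'))\le\Delta(q)+\Delta(q').
\end{equation}

\begin{lem}\label{lem:a}
There is a positive integer $a\le2L$ such that every $q$ not dividing $a$ is $\frac1{20}$-good.
\end{lem}

\begin{proof}
Let $a$ be the largest integer in $[1,2L]$ with $\Delta(a)\le\frac14k(a/L)^{1/3}$; it exists because $\Delta(1)=0$. Suppose that $q\le2L$ does not divide $a$. Then $a':=\lcm(a,q)\ge\max\{2a,q\}$, and $\Delta(q)\ge\Delta(a')-\Delta(a)$. If $a'\le2L$, then the maximality of $a$ gives
\[
\Delta(q)\ge\tfrac14(1-2^{-1/3})k(a'/L)^{1/3}\ge\tfrac1{20}k(q/L)^{1/3}.
\]
If $a'>2L$, then $\Delta(q)\ge k(\log2-\frac142^{1/3})\ge k/3$, which is also enough.
\end{proof}

\begin{cor}\label{cor:order}
We have $\fD\le21kL$. Under Hypothesis~H, $\fD\asymp kL$.
\end{cor}

\begin{proof}
Let $b\in[40L,42L]$ be a multiple of $a$, and let $X$ be uniform on $\{0,\dots,b-1\}$. We check that $X$ is admissible. If $q$ divides $a$, then $H(X\bmod q)=\log q$. For any $q$ we have $H(X\bmod q)\ge-\log(1/q+1/b)$, which is at least $\log L$ if $q>2L$. For the remaining $q$, it is at least $\log q-q/b$, and $q/b\le\frac1{20}(q/L)^{1/3}\le\Delta(q)/k$. The second claim follows from $\fD\ge\fM$ and \S\ref{sec:maxent}.
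\end{proof}

The next lemma permits union bounds over $q$, however large $L$ is compared with $k$.

\begin{lem}\label{lem:count}
Let $y\in(0,1]$ and $j\ge0$. At most $y^{-2}e^{4j/k}$ integers $q\ge yL$ have $\Delta(q)\le j$. Consequently, for $k\ge32$ and an absolute constant $C$,
\[
\textstyle\sum_{q\ge yL}e^{-\Delta(q)/4}\le Cy^{-2}.
\]
\end{lem}

\begin{proof}
Fix one such integer $q_0$, if there is any. For any such $q$, \eqref{eq:Delta} gives $q':=\lcm(q_0,q)\le Le^{2j/k}$. The positive integers $q'/q_0$ and $q'/q$ determine $q$, and each is at most $e^{2j/k}/y$. This proves the first claim. The sum is then at most $y^{-2}\sum_{j=0}^\infty e^{4(j+1)/k-j/4}$.
\end{proof}

\subsection{Estimates on Characters}\label{sec:gap:char}

Let $\T_q:=\frac1q\Z/\Z$, and let $N_q$ be the number of characters of order $q$. Then
\begin{equation}\label{eq:Nq}
\textstyle\sum_qN_q=n\qquad\text{and}\qquad N_q\le|G/qG|=q^ke^{-\Delta(q)}\le q^d .
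\end{equation}

\begin{lem}\label{lem:mean}
For $q,k\ge2$ and any $F:\T_q^k\to[0,\infty)$,
\[
\E^*\sum_{\chi:\,\ord\chi=q}F(\chi(Z))\ \le\ 2N_q\,q^{-k}\sum_{\theta\in\T_q^k\setminus\{0\}}F(\theta).
\]
\end{lem}

\begin{proof}
If $Z$ generates $G$ and $\chi$ has order $q$, then $\chi(Z)$ has order $q$ in $\T_q^k$. The moves $Z_i\mapsto Z_i\pm Z_j$, for $i\ne j$, preserve $\PP^*$. By the Euclidean algorithm, they act transitively on the elements of order $q$ in $\T_q^k$. So $\chi(Z)$ is uniform on these elements, of which there are $q^k\prod_{p\mid q}(1-p^{-k})\ge q^k/2$.
\end{proof}

Put $\varphi(y):=\min\{y^2,y^{1/2}\}$ and $S_s(q):=\sum_{\theta\in\T_q}e^{-s\psi(\theta)}$.

\begin{lem}\label{lem:S}
We have $\psi(\theta)\ge\frac12\varphi(L\|\theta\|)$. Further, there is an absolute constant $C$ such that, for all $s>0$ and $q\in\N$, with $x:=q/L$,
\begin{align}
S_s(q)&\le1+Cx(s^{-1/2}+s^{-2}),\label{eq:S1}\\
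S_s(q)&\le1+Cx^3s^{-6}\qquad\text{if }x\le2.\label{eq:S2}
\end{align}
\end{lem}

\begin{proof}
Let $\theta\in(0,\frac12]$ and $T:=\lfloor\min\{L,1/(2\theta)\}\rfloor$, so that $T\ge\frac14\min\{L,1/\theta\}$. For $t\le T$ we have $1-\cos2\pi t\theta\ge8t^2\theta^2$. Hence $\psi(\theta)\ge\frac{16}3L^{1/2}\theta^2T^{3/2}\ge\frac23\varphi(L\theta)$.

It follows that $S_s(q)\le1+2\sum_{j\ge1}e^{-s\varphi(j/x)/2}$. Bounding the sum by an integral gives~\eqref{eq:S1}. If $x\le2$, then $\varphi(j/x)\ge\frac13(j/x)^{1/2}$, and $e^{-u}\le6!\,u^{-6}$ gives~\eqref{eq:S2}.
\end{proof}

\subsection{Lower Bound on the Gap}\label{sec:gap:proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Call $\chi$ \emph{slow} if $\Psi(\chi(Z))<ck$. The order $1$ is never good. For $q\ge2$ and $s>0$, apply Lemma~\ref{lem:mean} with $F=e^{s(ck-\Psi)}$. The expected number of slow characters of order $q$ is at most
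\begin{equation}\label{eq:slow}
2N_q\,q^{-k}e^{sck}S_s(q)^k .
\end{equation}
We divide the good orders into three ranges according to $x=q/L$.

Suppose first that $x>2$. By~\eqref{eq:S1}, a large absolute constant $s$ makes $S_s(q)/q\le3/(4L)$. The sum of~\eqref{eq:slow} over this range is then at most $2(3e^{sc}/4)^k$, which is $o(1)$ if $c$ is small.

Suppose next that $k^{-2}<x\le2$. Take $s=s_0x^{1/3}$. By~\eqref{eq:S2},
\[
e^{sck}S_s(q)^k\le\exp\big(kx^{1/3}(cs_0+2Cs_0^{-6})\big)\le e^{\Delta(q)/2},
\]
provided that $s_0$ is large and then $c$ is small, in terms of $\kappa$. Also $\Delta(q)\ge\kappa k^{1/3}$. By~\eqref{eq:Nq} and Lemma~\ref{lem:count}, the sum of~\eqref{eq:slow} over this range is $O(k^4e^{-\kappa k^{1/3}/4})=o(1)$.

Suppose finally that $x\le k^{-2}$. As $Z$ generates $G$, some $i$ has $\|\chi(Z_i)\|\ge1/q$. Thus $\Psi(\chi(Z))\ge\frac12\varphi(k^2)=k/2$, and $\chi$ is not slow.
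\end{proof}

\section{Typical Distance}\label{sec:typ}

Here we prove Theorems~\ref{A} and~\ref{C}. The section is arranged as follows:
\begin{itemize}
\item \S\ref{sec:typ:res} gives a stronger form of the upper bound, and \S\ref{sec:typ:outline} sketches its proof;
\item \S\ref{sec:typ:lower} deduces the lower bound;
\item \S\ref{sec:typ:upper} proves the upper bound;
\item \S\ref{sec:typ:univ} compares $\fD$ with $\fM$.
\end{itemize}

\subsection{Precise Statement and Remarks}\label{sec:typ:res}

\begin{defn}
A sequence of $\A$-valued random variables $X$ is \emph{nearly admissible} if $\E|X|\lesssim L$ and $H(X\bmod q)\ge\frac1k\log|G/qG|-o(1)$ uniformly in $q\in\N$.
\end{defn}

\begin{thm}\label{thm:typ}
For every $\eps\in(0,1)$ there is $\delta>0$, depending only on $\eps$, with the following property. If Hypothesis~H holds and $X$ is nearly admissible, then $\PP^*$-whp
\[
\nu\big(\cB(k\E|X|+\eps kL)\big)\ge1-e^{-\delta k}.
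\]
\end{thm}

Since $\fD\asymp kL$, the upper bound in Theorem~\ref{A} follows by taking $X$ to be a minimiser for $\fD$.

\subsection{Outline of Proof}\label{sec:typ:outline}

Consider a word whose coordinates are independent copies of $X$. Its image need not be close to uniform on $G$, because several constraints may hold with no slack. We therefore ask for much less than mixing. A second moment calculation shows only that the image occupies a proportion $e^{-o(k)}$ of the group.

We then show that \emph{every} set of this size fills almost all of $G$ within $\eps kL$ further steps. Theorem~\ref{thm:gap} spreads the set within cosets of $aG$. The quotient $G/aG$ is an image of $\Z_a^k$, where concentration in the Hamming metric applies. Changing one coordinate in $\Z_a^k$ costs at most $a\le2L$ forward steps, so the argument also works in the directed graph.

\subsection{Lower Bound on Typical Distance}\label{sec:typ:lower}

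\begin{lem}\label{lem:lower}
Fix a generating $k$-tuple. Let $U$ be uniform on a set $A\subseteq G$ with $\nu(A)\ge\beta>0$. There is an $\A$-valued $X$ with
\[
k\E|X|=\E\dist(0,U)\qquad\text{and}\qquad H(X\bmod q)\ge\tfrac1k\log(\beta|G/qG|)\quad\text{for all }q.
\]
In particular, the mean distance from $0$ in $G_k$ is at least $\fD$.
\end{lem}

\begin{proof}
Let $W\in\A^k$ be a shortest word with $W\cdot Z=U$, and let $X:=W_I$ for an independent uniform index $I$. The vector $W\bmod q$ determines the coset $U+qG$, and no coset has probability above $1/(\beta|G/qG|)$. Subadditivity and concavity of entropy give
\[
\log(\beta|G/qG|)\le H(W\bmod q)\le\textstyle\sum_iH(W_i\bmod q)\le kH(X\bmod q).
\]
If $A=G$, then $X$ is admissible.
\end{proof}

Together with Theorem~\ref{thm:typ}, this shows that $\fD$ is insensitive to small errors in the constraints.

\begin{cor}\label{cor:stable}
If Hypothesis~H holds and $X$ is nearly admissible, then $\fD\le k\E|X|+o(kL)$.
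\end{cor}

\begin{proof}
Let $R:=k\E|X|+\eps kL$, and pick a generating tuple for which the conclusion of Theorem~\ref{thm:typ} holds. Since $\nu(\cB(R))>\frac12$, we have $\cB(R)+\cB(R)=G$. So the mean distance is at most $(1+e^{-\delta k})R$. Apply Lemma~\ref{lem:lower} and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Lower Bound in Theorem~\ref{A}]
Take any sequence of generating tuples. We may assume that $\cD(\beta)\le\fD$. Lemma~\ref{lem:lower} with $A=\cB(\cD(\beta))$ gives a nearly admissible $X$ with $k\E|X|\le\cD(\beta)$. By Corollaries~\ref{cor:stable} and~\ref{cor:order}, $\fD\le\cD(\beta)+o(\fD)$.
\end{proof}

\subsection{Upper Bound on Typical Distance}\label{sec:typ:upper}

Assume Hypothesis~H. The two steps of the outline are the following propositions.

\begin{prop}\label{prop:seed}
Let $X$ be nearly admissible. For all fixed $\eps,\delta\in(0,1)$, $\PP^*$-whp
\[
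\nu\big(\cB(k\E|X|+8\eps kL)\big)\ge e^{-3\delta k}.
\]
\end{prop}

\begin{prop}\label{prop:blow}
For every $\eps\in(0,1)$ there is $\delta\in(0,1)$, depending only on $\eps$, such that the following holds $\PP^*$-whp. Every $A\subseteq G$ with $\nu(A)\ge e^{-\delta k}$ satisfies
\[
\nu\big(A+\cB^+(7\eps kL)\big)\ge1-e^{-\delta k}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:typ} Given Propositions~\ref{prop:seed} and~\ref{prop:blow}]
Take $\delta$ from Proposition~\ref{prop:blow}, and apply Proposition~\ref{prop:seed} with $\delta/3$. Since $\cB^+\subseteq\cB^-$, this proves the theorem, for both signs, with $15\eps$ in place of $\eps$.
\end{proof}

Both propositions use the long-range walk at time $\eps$. Let $Y_i:=\sum_{t\le L}tP_{i,t}$ for $i\le k$, where the $P_{i,t}$ are independent Poisson variables with means $\eps r_t$. Then
\begin{equation}\label{eq:Y1}
|\E\,\ee(\theta\cdot Y)|=e^{-\eps\Psi(\theta)},\qquad \E Y_i\le2\eps L,\qquad \PP(\|Y\|_1>5\eps kL)\le e^{-\eps k}.
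\end{equation}
The last bound holds because $\E e^{Y_i/L}=\exp(\eps\sum_tr_t(e^{t/L}-1))\le e^{4\eps}$, by~\eqref{eq:rt}. Fourier inversion and~\eqref{eq:S1} also give, for all $y$ and $q$,
\begin{equation}\label{eq:Y2}
\PP(Y_i\equiv y\bmod q)\le S_\eps(q)/q\le1/q+C_\eps/L .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:seed}]
In this proof, constants may depend on $\eps$, on $\delta$ and on the bound for $\E|X|/L$.

\emph{Typicality.} Let $\mu$ be the law of $X+Y_1$, with independent summands. Write $\mu_q(v):=\mu(v+q\Z)$. Adding an independent variable does not reduce entropy, so $H(\mu_q)\ge H(X\bmod q)$. Let $V$ have law $\mu^{\otimes k}$, and set
\[
R:=k\E|X|+3\eps kL,\qquad \Gamma:=\{q\ge L/k:\Delta(q)\le4k\log k\}\cup\{n\}.
\]
Lemma~\ref{lem:count} gives $|\Gamma|\le k^{18}+1$. Define
\[
\cW:=\Big\{v\in\A^k:\ \|v\|_1\le R,\ \ \prod_{i=1}^k\mu_q(v_i)\le e^{-kH(\mu_q)+\delta k}\text{ for all }q\in\Gamma\Big\}.
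\]

We claim that $\PP(V\in\cW)\gtrsim1$. As $\E\|V\|_1\le R-\eps kL$, Markov's inequality gives $\PP(\|V\|_1\le R)\ge\eps kL/R\gtrsim1$. Now fix $q$ and let $\xi_i:=\log(\min\{q,L\}\mu_q(V_i))$. By~\eqref{eq:Y2}, $\xi_i$ is bounded above by a constant. Let $u\ge0$. If $q\le L$, then $\PP(\xi_i\le-2u)\le e^{-2u}$. If $q>L$, then $\mu_q\ge\mu$ gives
\[
\PP(\xi_i\le-2u)\le\PP(|V_i|>Le^u)+(2Le^u+1)e^{-2u}/L\lesssim e^{-u}.
\]
So the $\xi_i$ are independent and sub-exponential, uniformly in $q$. By Bernstein's inequality, $\sum_i(\xi_i-\E\xi_i)>\delta k$ has probability at most $e^{-c'k}$, for a constant $c'>0$. This is exactly the event that the condition at $q$ fails. A union bound over $\Gamma$ proves the claim.

Let $\bar V$ and $\bar V'$ be independent, each with the law of $V$ given $V\in\cW$. The residue class of $v$ modulo $q$ has $\mu^{\otimes k}$-measure $\prod_i\mu_q(v_i)$. Hence the claim and near admissibility give, for large $k$,
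\begin{equation}\label{eq:coll}
\PP(\bar V\equiv\bar V'\bmod q)\le e^{2\delta k}/|G/qG|\qquad\text{for all }q\in\Gamma .
\end{equation}

\emph{Second moment.} Let $W:=\bar V+Y$, with a new independent copy of $Y$. Let $f$ be the density of $W\cdot Z$ with respect to $\nu$, given $Z$. Then $\|f\|_2^2=\sum_\chi F(\chi(Z))$, where $F(\theta):=|\E\,\ee(\theta\cdot W)|^2$. Let $E_q$ be the $\PP^*$-expected contribution of the characters of order $q$, so $E_1=1$. We have both $F(\theta)\le|\E\,\ee(\theta\cdot\bar V)|^2$ and $F\le e^{-\eps\Psi}$. For $q\ge2$, Lemma~\ref{lem:mean} therefore gives two bounds:
\[
E_q\le2N_q\,\PP(\bar V\equiv\bar V'\bmod q)\qquad\text{and}\qquad E_q\le2e^{-\Delta(q)}\big(S_\eps(q)^k-1\big).
\]
Every $q\ge2$ belongs to at least one of the following four classes.
\begin{itemize}
\item Suppose $q\in\Gamma$. The first bound and~\eqref{eq:coll} give $E_q\le2e^{2\delta k}$.
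\item Suppose $q>2R$. Congruence modulo $q$ then forces $\bar V=\bar V'$, which has probability at most $e^{2\delta k}/n$, by~\eqref{eq:coll} for the modulus $n$. Since $\sum_qN_q=n$, this class contributes at most $2e^{2\delta k}$ in total.
\item Suppose $L/k\le q\le2R$ and $q\notin\Gamma$. By~\eqref{eq:S1}, $S_\eps(q)\lesssim k$, so $S_\eps(q)^k\le k^{2k}\le e^{\Delta(q)/2}$ for large $k$. By the second bound and Lemma~\ref{lem:count}, this class contributes $O(k^2)$.
\item Suppose $q<L/k$. By~\eqref{eq:S2}, $S_\eps(q)^k-1\lesssim k(q/L)^3$. By Lemma~\ref{lem:count}, those $q$ in $[yL,2yL)$ contribute $O(ky)$. Summing over $y=2^{-j}/k$ with $j\ge1$ gives $O(1)$.
\end{itemize}
Thus $\E^*\|f\|_2^2\lesssim k^{18}e^{2\delta k}$, and whp $\|f\|_2^2\le\frac14e^{3\delta k}$. By~\eqref{eq:Y1}, for every $Z$, the element $W\cdot Z$ lies in $\cB(R+5\eps kL)$ with probability at least $\frac12$. The Cauchy--Schwarz inequality now gives $\frac14\le\|f\|_2^2\,\nu(\cB(R+5\eps kL))$, as required.
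\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blow}]
Take $a$ from Lemma~\ref{lem:a} and $c=c(\frac1{20})$ from Theorem~\ref{thm:gap}. Fix a generating tuple $Z$ such that $\Psi(\chi(Z))\ge ck$ whenever $a\chi\ne0$; this holds $\PP^*$-whp. Put $\delta:=c\eps^2/4$ and $\alpha:=e^{-\delta k}$. Let $\nu(A)\ge\alpha$, and let $k$ be large in terms of $\eps$.

\emph{Within cosets of $aG$.} Let $\bar Y$ have the law of $Y$ given $\|Y\|_1\le5\eps kL$, and set $f(x):=\PP(x-\bar Y\cdot Z\in A)$. Then $f$ takes values in $[0,1]$, has mean at least $\alpha$, and vanishes outside $A':=A+\cB^+(5\eps kL)$. Let $\bar f$ be the average of $f$ over each coset of $aG$. The Fourier expansion of $f-\bar f$ involves only characters with $a\chi\ne0$. For these, \eqref{eq:Y1} gives $|\E\,\ee(\chi(\bar Y\cdot Z))|\le e^{-c\eps k}+2e^{-\eps k}$. By Parseval's identity,
\[
\|f-\bar f\|_2^2\le9e^{-2c\eps k}\le\alpha^4/32 .
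\]

Call a coset \emph{full} if $A'$ misses at most a proportion $\alpha/2$ of it. We have $\bar f\ge\alpha/2$ on at least a proportion $\alpha/2$ of the cosets. If such a coset is not full, then $(f-\bar f)^2$ has mean at least $\alpha^3/8$ on it. By the last display, this happens for at most a proportion $\alpha/4$ of all cosets. So at least a proportion $\alpha/4$ of the cosets are full.

\emph{Between cosets of $aG$.} The map $v\mapsto v\cdot Z+aG$ is a surjective homomorphism from $\Z_a^k$ to $G/aG$. So the preimage $S$ of the set of full cosets has density at least $\alpha/4$.

Two subsets of $\Z_a^k$ at Hamming distance at least $t$ have densities whose product is at most $e^{-t^2/k}$. This standard fact follows by applying the bounded differences inequality~\cite{McD} to both tails of the distance from one of the sets. Hence all but a proportion $4\alpha^{-1}e^{-\eps^2k}\le\alpha/2$ of $\Z_a^k$ is within Hamming distance $\eps k$ of $S$.

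It follows that all but a proportion $\alpha/2$ of the cosets are translates of a full coset by some $v\cdot Z$, where $v\in\{0,\dots,a-1\}^k$ has at most $\eps k$ non-zero entries. Such a $v$ has $\|v\|_1\le2\eps kL$. Therefore $A'+\cB^+(2\eps kL)$ misses at most a proportion $\alpha/2+\alpha/2$ of $G$.
\end{proof}

\subsection{Universality of the Entropic Radius}\label{sec:typ:univ}

\begin{proof}[Proof of Theorem~\ref{C}]
Recall $X_*$ and $\sigma$ from \S\ref{sec:maxent}. Suppose first that $\omega:=\log(n^{1/d}/L)\to\infty$, and note that $d/k=\log L/(\omega+\log L)$. By Corollary~\ref{cor:stable}, it is enough to show that $X_*$ is nearly admissible. The mass function of $X_*$ is monotone on either side of $0$, with maximum $O(1/L)$. So each residue class modulo $q$ has probability at most $1/q+C/L$, and
\begin{equation}\label{eq:Hstar}
H(X_*\bmod q)\ge-\log(1/q+C/L).
\end{equation}
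Consider any sequence of moduli $q$. Passing to a subsequence, we may assume that one of the following cases holds.
\begin{itemize}
\item If $q\ll L$, then \eqref{eq:Hstar} is $\log q-o(1)$, which is enough.
\item If $q\gg L$, let $U$ be the integer nearest to $X_*/q$, with ties rounded down. Then $\E|U|\le2\E|X_*|/q\to0$, so $H(U)\to0$. As $U$ and $X_*\bmod q$ determine $X_*$, we get $H(X_*\bmod q)\ge\log L-o(1)$, which is enough.
\item If $q\asymp L\asymp1$, then $\frac1k\log|G/qG|\le\frac dk\log q\to0$.
\item If $q\asymp L\gg1$, then \eqref{eq:Hstar} is $\log L-O(1)$. This eventually exceeds $\frac dk\log q$, because $(1-d/k)\log L=\omega\log L/(\omega+\log L)\to\infty$.
\end{itemize}

Now let $G=\Z_b^d$ with $b\lesssim L$, and let $X$ be admissible. Let $X'$ be a representative of $X\bmod b$ in $\A$ of least absolute value. Then $|X'|\le\min\{|X|,b\}$, and the constraint at $b$ gives $H(X')\ge\log L$. By~\eqref{eq:KL},
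\[
\sigma(\E|X|-\E|X_*|)\ge D(X'\,\|\,X_*)\ge-\log\PP(|X_*|\le b)\ge e^{-\sigma(b+1)}\gtrsim1 .
\]
Since $1/\sigma\asymp\E|X_*|$, we conclude that $\fD-\fM\gtrsim\fM$.
\end{proof}

\begin{rmk}
The constraints interact: $\fD$ can exceed all the volume bounds obtained from the quotients $G/qG$ separately. Take the directed graph of $G=\Z_2^d\oplus\Z_p$, where $p$ is prime, $d\le k\sim d$ and $p^{1/k}\to4$. Write an admissible $X$ as $B+2X'$ with $B\in\{0,1\}$. The constraint at $2$ gives $\E B\ge\frac12-o(1)$. The constraint at $2p$ gives $H(X')\ge\log4-o(1)$, and so $\E X'\ge1-o(1)$. Conversely, a fair bit $B$ and an independent geometric $X'$ of mean $1$ make $X$ nearly admissible. Hence $\fD^+\sim\frac52k$. Taken one at a time, the constraints at $2$, $p$ and $2p$ give only the constants $\frac12$, $1$ and $2.457\ldots$; the last solves $(1+t)\log(1+t)-t\log t=\log8$.
\end{rmk}

\section{Diameter}\label{sec:diam}

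In this section we prove Theorem~\ref{B}. We work under $\PP$, and assume Hypothesis~H and $m:=k-d\to\infty$. In \S\ref{sec:diam:res} the theorem is reduced to a tail estimate. This is proved for $\log n\ll k^2$ in \S\ref{sec:diam:many} and for $\log n\gtrsim k^2$ in \S\ref{sec:diam:few}. Every subsequence has a further subsequence in one of these two regimes.

\subsection{Precise Statement and Outline of Proof}\label{sec:diam:res}

\begin{prop}\label{prop:tail}
For all fixed $\eps\in(0,1)$ and $K\ge2$, whp $\nu(\cB(\fD+4\eps kL))\ge1-K^{-k}$.
\end{prop}

The difference from Theorem~\ref{thm:typ} is that $K$ may be arbitrarily large in terms of $\eps$. When $\log n\ll k^2$, removing a bounded number of generators barely changes $L$, and the spare generators amplify the exponent. When $\log n\gtrsim k^2$, not even one generator can be spared. We then bound a high moment of the density of a random word.

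\begin{proof}[Proof of Theorem~\ref{B} Given Proposition~\ref{prop:tail}]
The lower bound is in Lemma~\ref{lem:lower}. For the upper bound, put
\[
R:=\fD+4\eps kL\le25kL,\qquad \ell:=\lceil\eps L\rceil,\qquad S:=\{v\cdot Z:v\in\{0,\dots,\ell-1\}^k\}\subseteq\cB^+(\eps kL).
\]
Every $w\in\Z^k$ with $\|w\|_1\le R$ can be written as $\ell u+v$, with $v\in\{0,\dots,\ell-1\}^k$ and $\|u\|_1\le(25/\eps+1)k$. Since $\sum_{u\in\Z^k}2^{-\|u\|_1}=3^k$, there are at most $K_0^k$ such $u$, where $K_0:=6\cdot2^{25/\eps}$. So $K_0^k$ translates of $S$ cover $\cB(R)$.

Apply Proposition~\ref{prop:tail} with $K=3K_0$. Whp, $\nu(S)\ge\frac12K_0^{-k}>\nu(G\setminus\cB(R))$. Then $x-S$ meets $\cB(R)$ for every $x\in G$. Hence $\diam G_k\le\fD+5\eps kL$, and $kL\asymp\fD$.
\end{proof}

\subsection{Upper Bound for $\log|G|\ll k^2$}\label{sec:diam:many}

\begin{proof}[Proof of Proposition~\ref{prop:tail} When $\log L\ll k$]
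Take $\delta=\delta(\eps)$ from Theorem~\ref{thm:typ}, and fix $h\in\N$ with $e^{\delta h}\ge(2K)^2$. Put $k':=k-h$ and $L':=n^{1/k'}$. Then $k'-d\to\infty$ and $\log(L'/L)=(h/k')\log L\to0$. Replacing $k$ by $k'$ raises each entropy constraint by at most $\log(L'/L)$. So a minimiser for $\fD(G,k)$ is nearly admissible for $(G,k')$.

Let $A$ be the ball of radius $\fD+2\eps kL$ for the generators $Z_1,\dots,Z_{k'}$. By Theorem~\ref{thm:typ}, whp $\nu(A)\ge1-e^{-\delta k'}$. Condition on such an $A$. A given vertex lies outside all the sets $A+Z_{k'+1},\dots,A+Z_k$ with probability at most $e^{-\delta hk'}\le(2K)^{-k}$. These sets lie in $\cB(\fD+4\eps kL)$, so Markov's inequality finishes the proof.
\end{proof}

\subsection{Upper Bound for $\log|G|\gtrsim k^2$}\label{sec:diam:few}

Fix $\eps\in(0,1)$, and put $\ell:=\lceil\eps L\rceil$ and $Q:=\ell^{1/4}$. In this regime $\log\ell\gtrsim k$.

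We first choose the random word. Let $\rho:=(1+2\eps)/c_\pm$. Consider the density proportional to $e^{-|y|/\rho}$ on $[0,J_0]$ in the directed case, and on $[-J_0,J_0]$ in the undirected case. Its first absolute moment is less than $\rho$. Its differential entropy tends to $\log(1+2\eps)$ as $J_0\to\infty$, and we fix $J_0$ so that it exceeds $\log(1+\eps)$. By the law of large numbers, for large $k$, the points $y$ of the corresponding cube in $\R^k$ with $\|y\|_1\le\rho k$ have volume at least $(1+\eps)^k$. Dilate this set by $L$ and round each coordinate down. This produces at least $(1+\eps)^kn$ points of $\A^k$.

Let $V$ be uniform on these points, let $U$ be independent and uniform on $\{0,\dots,\ell-1\}^k$, and set $W:=V+U$. For a constant $J=J(\eps)$ and large $k$, using $\fD\ge\fM$ and~\eqref{eq:M}, we have
\begin{equation}\label{eq:W}
\|W\|_1\le\fD+4\eps kL,\qquad \|W\|_\infty\le J\ell,\qquad \max_w\PP(W=w)\le(1+\eps)^{-k}/n .
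\end{equation}
Given $Z$, the density of $W\cdot Z$ with respect to $\nu$ is
\[
f(x)=\sum_\chi\E\big[\ee(\chi(W\cdot Z-x))\bigm|Z\big]=1+f_{\rm lo}(x)+f_{\rm hi}(x).
\]
Here $f_{\rm lo}$ collects the characters with $1<\ord\chi\le Q$, and $f_{\rm hi}$ those with $\ord\chi>Q$. Both functions are real.

\begin{lem}\label{lem:lo}
We have $\E\|f_{\rm lo}\|_\infty=o(1)$.
\end{lem}

\begin{lem}\label{lem:hi}
For every integer $K\ge2$ there is an even $r=r(\eps,K)$ such that $\E\|f_{\rm hi}\|_r^r\lesssim K^{-k}$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:tail} When $\log L\gtrsim k$]
By~\eqref{eq:W}, $f$ vanishes outside $\cB(\fD+4\eps kL)$. Whp $\|f_{\rm lo}\|_\infty\le\frac12$, and then $|f_{\rm hi}|\ge\frac12$ outside this ball. The complement of the ball then has measure at most $2^r\|f_{\rm hi}\|_r^r$. Apply Lemma~\ref{lem:hi} with $\lceil2K\rceil$, followed by Markov's inequality.
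\end{proof}

We now prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:lo}]
Let $\chi$ have order $q\in[2,Q]$. The $\chi(Z_i)$ are independent and uniform on $\T_q$. For $\theta\in\T_q\setminus\{0\}$ we have $|\E\,\ee(\theta U_1)|\le1/(2\ell\|\theta\|)\le q/\ell$. So the coefficient of $\chi$ in $f$ has expected modulus at most $(1/q+q/\ell)^k\le2q^{-k}$, since $kQ^2/\ell\to0$. By~\eqref{eq:Nq}, $\E\|f_{\rm lo}\|_\infty\le2\sum_{q\ge2}q^{-m}=o(1)$.
\end{proof}

For Lemma~\ref{lem:hi}, we need an estimate on the lattice generated by the columns of a random matrix.

\begin{lem}\label{lem:lattice}
Fix $t\in\N$, and consider a $t\times k$ matrix whose rows are independent copies of $W$. There is a constant $C$ such that the following hold for large $k$ and every subgroup $\Lambda\le\Z^t$ of finite index $N$.
\begin{enumerate}
\item[(i)] If $N\le\sqrt\ell$, then all the columns lie in $\Lambda$ with probability at most $2N^{-k}$.
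\item[(ii)] The columns generate $\Lambda$ with probability at most $2N^{C-k}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\Lambda$ has a set of coset representatives inside a cube of side $b$. The translates of this set by the points of a coset of $\Lambda$ are disjoint. So each coset contains at most $(\ell+b)^t/N$ points of $\{0,\dots,\ell-1\}^t$. Given the copies of $V$, the columns are independent and uniform on translates of this box. Hence they all lie in $\Lambda$ with probability at most $N^{-k}(1+b/\ell)^{tk}$.

Since $N\Z^t\subseteq\Lambda$, we may always take $b=N$, which proves~(i). For~(ii), we may assume that $N>\sqrt\ell$, and that $\Lambda$ contains $t$ linearly independent vectors of sup-norm at most $J\ell$. Their parallelepiped meets every coset of $\Lambda$, so we may take $b=tJ\ell$. Finally, $(1+tJ)^{tk}\le N^C$ because $\log N\gtrsim k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hi}]
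Fix $s_0\in\N$ with $(1+\eps)^{s_0}\ge K$. Then fix an even $r$ so large that
\begin{equation}\label{eq:r}
u:=r/s_0-1\ \ge\ 16K^4(J+2)^2 .
\end{equation}
Constants below may depend on $r$, $K$, $\eps$ and the lower bound for $(\log\ell)/k$.

\emph{Expanding the moment.} Let $W^1,\dots,W^r$ be independent copies of $W$, viewed as the rows of a matrix $\mathbf W$. Expand $f_{\rm hi}(x)^r$ as a sum over $(\chi_1,\dots,\chi_r)$ and average over $Z$. Given $\mathbf W$, a term survives only if $\sum_jW^j_i\chi_j=0$ for every $i\le k$, and it then has modulus $1$. Let $\Lambda_{\mathbf W}\le\Z^r$ be generated by the columns, and let $\widehat G\cong G$ be the group of characters. We obtain
\[
\E\|f_{\rm hi}\|_r^r\le\E\cN,
\]
where $\cN$ counts the homomorphisms $\Z^r/\Lambda_{\mathbf W}\to\widehat G$ which send every basis vector $e_j$ to an element of order greater than $Q$. Write $\Z^r/\Lambda_{\mathbf W}\cong\Z^s\oplus T$, with $T$ finite of order $\tau$. There are at most $\tau$ homomorphisms from $T$ to any cyclic group, so $\cN\le n^s\tau^d$.

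\emph{Sorting by linear relations.} The matrix has rank $t:=r-s$. Choose, by a fixed rule, a set $I$ of $t$ rows which span the largest $t$-dimensional volume. By Cramer's rule,
\begin{equation}\label{eq:rel}
W^j=\sum_{i\in I}c_{ji}W^i\quad\text{for }j\notin I,\qquad\text{where }c_{ji}\in\mathbb Q\cap[-1,1].
\end{equation}
Call $(I,\mathbf c,\tau)$ the \emph{type} of $\mathbf W$. Let $D$ be the index of $\Z^I$ in the group generated by $\Z^I$ and the rows of $\mathbf c=(c_{ji})$. Then $D\mathbf c$ is an integer matrix, so at most $2^r(3D)^{r^2}$ pairs $(I,\mathbf c)$ have a given value of $D$.

We use the following consequence of Smith normal form. For an integer matrix with $k$ columns, the order of the torsion part of the quotient by the column lattice equals the index of the row lattice in its saturation in $\Z^k$. The rows in $I$ generate a subgroup of index $D$ in the row lattice of $\mathbf W$, and hence of index $D\tau$ in its saturation. So the columns of the submatrix $\mathbf W_I$ generate a subgroup of index $N:=D\tau$ in $\Z^I$.

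There are at most $N^{t^2}$ subgroups of index $N$, since each contains $N\Z^I$ and has $t$ generators. By Lemma~\ref{lem:lattice}(ii), for fixed $I$, the columns of $\mathbf W_I$ generate one of them with probability at most $2N^{C-k}$. (For $t=0$ we have $N=1$, and this is trivial.) Given $\mathbf W_I$ and $\mathbf c$, the other $s$ rows are prescribed by~\eqref{eq:rel}. By~\eqref{eq:W}, a given type therefore contributes at most
\[
n^s\tau^d\cdot2(D\tau)^{C-k}\cdot(1+\eps)^{-ks}n^{-s}
\]
to $\E\cN$. After increasing $C$, all the types with a given triple $(s,D,\tau)$ together contribute at most
\begin{equation}\label{eq:type}
C\,(1+\eps)^{-ks}\,D^{C-k}\,\tau^{C-m}.
\end{equation}

Since $k,m\to\infty$, the sum of~\eqref{eq:type} over all triples is $O(1)$. The sum over $s\ge s_0$ is $O(K^{-k})$, and so is the sum over $D\ge K$. The sum over $\tau>Q$ is $O(Q^{C+1-m})$. This is also $O(K^{-k})$, because $\log Q\gtrsim k$ and $m\to\infty$.

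\emph{The remaining types.} Suppose that $s<s_0$, $D<K$, $\tau\le Q$ and $\cN\ne0$. It is enough to improve~\eqref{eq:type} by a factor $K^{-k}$ for such types.

No $e_i$ is a torsion element of $\Z^r/\Lambda_{\mathbf W}$, as its image would then have order at most $\tau\le Q$. The rational span of $\Lambda_{\mathbf W}$ consists of the vectors $y$ with $y_j=\sum_{i\in I}c_{ji}y_i$ for all $j\notin I$. Hence every $i\in I$ has $c_{ji}\ne0$ for some $j\notin I$. In particular $s\ge1$, and some row $j$ of $\mathbf c$ has at least $t/s\ge u$ non-zero entries. Each of them has modulus in $[1/K,1]$. For this $j$, \eqref{eq:W} and~\eqref{eq:rel} force
\begin{equation}\label{eq:small}
\Big\|\sum_{i\in I}c_{ji}W^i\Big\|_\infty\le J\ell .
\end{equation}

Fix such a type, and a subgroup $\Lambda\le\Z^I$ of index $N=D\tau\le KQ\le\sqrt\ell$. For $i\in I$, write $W^i=V^i+U^i$, and condition on the $V^i$ and on the $U^i$ modulo $N$. This decides whether all the columns of $\mathbf W_I$ lie in $\Lambda$, an event of probability at most $2N^{-k}$ by Lemma~\ref{lem:lattice}(i). Under the conditioning, the entries of the $U^i$ are independent. Each is uniform on a progression with step $N$ and at least $\lfloor\ell/N\rfloor$ terms, so has variance at least $\ell^2/16$ for large $k$.

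The $k$ coordinates of the vector in~\eqref{eq:small} are thus conditionally independent. Each is a sum of independent terms lying within $\ell$ of their means, and has standard deviation $\varsigma\ge\ell\sqrt u/(4K)$. By the Berry--Esseen inequality and~\eqref{eq:r}, each lies in $[-J\ell,J\ell]$ with probability at most
\[
\frac{2J\ell}{\sqrt{2\pi}\,\varsigma}+\frac{2\ell}{\varsigma}\le\frac{4K(J+2)}{\sqrt u}\le\frac1K .
\]
So~\eqref{eq:small} has conditional probability at most $K^{-k}$. This is the required extra factor, and hence $\E\cN\lesssim K^{-k}$.
\end{proof}

\section{Isoperimetry}

A jump by $tZ_i$ moves at most $t$ times as many points out of a set as a step by $Z_i$ does. This turns Theorem~\ref{thm:gap} into an isoperimetric inequality.

\begin{proof}[Proof of Lower Bound in Theorem~\ref{D}]
For $2\le q\le2L$, \eqref{eq:Delta} gives $\Delta(q)\ge\eta k\log2\ge\frac\eta2k(q/L)^{1/3}$. So every $q\ge2$ is $\frac\eta2$-good. Let $c=c(\eta/2)$ be as in Theorem~\ref{thm:gap}. Since $k-d\to\infty$, $\PP$-whp we have $\Psi(\chi(Z))\ge ck$ for all $\chi\ne0$.

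Let $0<\nu(A)\le\frac12$, and let $(\hat a_\chi)$ be the Fourier coefficients of the indicator of $A$. By Parseval's identity, for $g\in G$,
\[
\partial(g):=\nu(A\setminus(A+g))=\sum_{\chi\ne0}|\hat a_\chi|^2(1-\cos2\pi\chi(g))
\qquad\text{and}\qquad
\sum_{\chi\ne0}|\hat a_\chi|^2\ge\tfrac12\nu(A).
\]
The function $\partial$ is subadditive. Together with~\eqref{eq:rt}, this gives
\[
\tfrac12ck\,\nu(A)\le\sum_{\chi\ne0}|\hat a_\chi|^2\Psi(\chi(Z))=\sum_{i=1}^k\sum_{t\le L}r_t\,\partial(tZ_i)\le2L\sum_{i=1}^k\partial(Z_i).
\]
Hence $\Phi_*\ge c/(4L)$.
\end{proof}

\begin{proof}[Proof of Upper Bounds in Theorem~\ref{D}]
These are known, and we recall the argument. The bound $\Phi_*\le\sqrt{2\gamma}$ is the discrete Cheeger inequality \cite[Theorem~13.10]{LPW}. The $n$ closed cubes of side $1/L$ centred at the points $\chi(Z)\in(\R/\Z)^k$ have total volume $1$, so two of them meet. The difference $\chi\ne0$ of the corresponding characters has $\|\chi(Z_i)\|\le1/L$ for all $i$. Thus $\gamma\le\frac1k\sum_i(1-\cos2\pi\chi(Z_i))\le2\pi^2/L^2$.
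\end{proof}

\section{Open Questions and Conjectures}

\subsubsection*{1: Second-Order Terms}
Theorems~\ref{A} and~\ref{B} concern the leading order only. What is the order of $\diam G_k-\cD(\frac12)$? We do not know this even for cyclic groups with $1\ll k\ll\log|G|$.

\subsubsection*{2: Diameter for Bounded $k-d(G)$}
Theorem~\ref{A} covers this range, but the diameter can exceed $\fD$ by a constant factor. For which groups does this happen, and is there a variational formula for the diameter under $\PP^*$?

\subsubsection*{3: Isoperimetry Beyond Theorem~\ref{D}}
We leave open the order of $\Phi_*$ when $1\ll k-d(G)\ll k$, and the non-Abelian case of \cite[Conjecture~2]{HO}.

\begin{thebibliography}{99}\small

\bibitem{AD} D.~Aldous and P.~Diaconis (1985). Shuffling cards and stopping times. Technical Report 231, Department of Statistics, Stanford University.

\bibitem{AR} N.~Alon and Y.~Roichman (1994). Random Cayley graphs and expanders. \emph{Random Structures Algorithms} \textbf{5}, 271--284.

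\bibitem{AG} G.~Amir and O.~Gurel-Gurevich (2010). The diameter of a random Cayley graph of $\Z_q$. \emph{Groups Complex. Cryptol.} \textbf{2}, 59--65.

\bibitem{BHS} G.~Blachar, J.~Hermon and J.~Salez (2026). Cutoff on abelian groups. arXiv:2611.23180.

\bibitem{Bl} V.~M.~Blinovskii (1987). A lower bound on the number of words of a linear code in an arbitrary sphere with given radius in $\mathbb F_q^n$. \emph{Problemy Peredachi Informatsii} \textbf{23}(2), 50--53.

\bibitem{CMS} D.~Christofides, K.~Markstr\"om and C.~Savvidou (2026). Diameter thresholds of random Cayley graphs. arXiv:2605.29457.

\bibitem{dO} T.~d'Orsi, C.~Jones, J.~Ruotolo, S.~Vadhan and J.~Zhang (2024). Sparsest cut and eigenvalue multiplicities on low degree Abelian Cayley graphs. arXiv:2412.17115.

\bibitem{EP} D.~El-Baz and C.~Pagano (2021). Diameters of random Cayley graphs of finite nilpotent groups. \emph{J. Group Theory} \textbf{24}, 1043--1053.

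\bibitem{HO} J.~Hermon and S.~Olesker-Taylor (2023). Geometry of random Cayley graphs of Abelian groups. \emph{Ann. Appl. Probab.} \textbf{33}, 3520--3562. arXiv:2102.02801.

\bibitem{HOcut} J.~Hermon and S.~Olesker-Taylor (2026). Cutoff for almost all random walks on Abelian groups. \emph{J. Eur. Math. Soc.} \textbf{28}, 1913--1977.

\bibitem{Ho} R.~Hough (2017). Mixing and cut-off in cycle walks. \emph{Electron. J. Probab.} \textbf{22}.

\bibitem{KKRT} B.~Klartag, G.~Kozma, P.~Ralli and P.~Tetali (2016). Discrete curvature and abelian groups. \emph{Canad. J. Math.} \textbf{68}, 655--674.

\bibitem{LPW} D.~A.~Levin, Y.~Peres and E.~L.~Wilmer (2017). \emph{Markov Chains and Mixing Times}, 2nd edition. American Mathematical Society.

\bibitem{MS} J.~Marklof and A.~Str\"ombergsson (2013). Diameters of random circulant graphs. \emph{Combinatorica} \textbf{33}, 429--466.

\bibitem{McD} C.~McDiarmid (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics}, Cambridge University Press, 148--188.

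\bibitem{R55} C.~A.~Rogers (1955). Mean values over the space of lattices. \emph{Acta Math.} \textbf{94}, 249--287.

\bibitem{R59} C.~A.~Rogers (1959). Lattice coverings of space. \emph{Mathematika} \textbf{6}, 33--39.

\bibitem{SP} A.~G.~Sahebi and S.~S.~Pradhan (2013). Abelian group codes for source coding and channel coding. arXiv:1305.1598.

\bibitem{SZ} U.~Shapira and R.~Zuck (2019). Asymptotic metric behavior of random Cayley graphs of finite abelian groups. \emph{Combinatorica} \textbf{39}. arXiv:1607.05022.

\bibitem{St} G.~Stamoulis (2026). Integrality gap bounds for the Goemans--Linial SDP on finite Abelian Cayley graphs. arXiv:2609.05368.

\bibitem{Zhi} Y.~Zhi (2026). Exact diameter windows for random Cayley graphs on odd-order Abelian groups. arXiv:2609.28573.

\bibitem{Zhu} H.~Zhu (2026). Cutoff for random Cayley graphs of finite groups. arXiv:2610.41347.

\end{thebibliography}

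\end{document}
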